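# Higher rho invariants and delocalized eta invariants: a proof by squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Yu proved that a determinant map on the K-theory of the obstruction algebra sends the higher rho invariant to $-\frac12$ times Lott's delocalized eta invariant. We give an elementary proof, including the construction of the determinant map. One explicit deformation of almost unitary operators replaces all use of K-homology.

## 1. Introduction

Let $M$ be a closed connected odd-dimensional Riemannian spin manifold, with universal cover $X$ and fundamental group $\Gamma$. Let $D$ be the Dirac operator on $H=L^2(X,S)$. Fix $h\neq1$ in $\Gamma$ whose conjugacy class $\langle h\rangle$ has polynomial growth.

The Roe algebra $C^*(X)^\Gamma$ is the norm closure of the $\Gamma$-invariant locally compact operators of finite propagation. The localization algebra $C_L^*$ is the closure of the bounded, uniformly continuous paths $[0,\infty)\to C^*(X)^\Gamma$ whose propagation tends to $0$. The obstruction algebra $C^*_{L,0}$ is the ideal of paths that vanish at $t=0$.

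If $M$ has positive scalar curvature, then $D$ is invertible by the Lichnerowicz formula. Choose an odd function $\chi:\mathbb R\to[-1,1]$ with $\chi(\pm\infty)=\pm1$ and $\widehat{\chi'}\in C_c^\infty(-1,1)$. Put
$$P_t=\tfrac12\big(1+\chi(D/t)\big),\qquad P_0=\tfrac12(1+\operatorname{sgn}D).$$
The higher rho invariant and Lott's delocalized eta invariant [L] are
$$\rho=[\,t\mapsto e^{2\pi iP_t}\,]\in K_1(C^*_{L,0}),\qquad 
\eta_{\langle h\rangle}(D)=\frac2{\sqrt\pi}\int_0^\infty \operatorname{tr}_{\langle h\rangle}\big(De^{-t^2D^2}\big)\,dt .$$
Here $\operatorname{tr}_{\langle h\rangle}T=\sum_{g\in\langle h\rangle}\int_{\mathcal F}\operatorname{tr}T(x,gx)\,dx$, where $\mathcal F$ is a bounded Borel fundamental domain. The other standard choices of $P_t$, using another normalizing function or partitions of unity, give the same class by linear interpolation.

Xie and Yu [XY] define their determinant map by
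$$\tau_h[w]=\frac1{2\pi i}\int_0^\infty\operatorname{tr}_{\langle h\rangle}\big(w^{-1}\dot w\big)\,dt,\tag{1}$$
where $w$ is a *regularized representative* of the class. We recall that notion in §6.

**Theorem** (Xie–Yu [XY, Theorem 1.1 and §3]). *There is a homomorphism $\tau_h:K_1(C^*_{L,0})\to\mathbb C$ with the following properties.*

*(a) It is given by (1) on every regularized representative.*

*(b) If $M$ has positive scalar curvature, then Lott's integral converges absolutely and*
$$\tau_h(\rho)=-\tfrac12\,\eta_{\langle h\rangle}(D).$$

**Previous proofs.** Formally, (b) is a change of variables. The difficulty is to obtain from (1) a well-defined map on K-theory, because the norm of $C^*_{L,0}$ does not control traces as $t\to\infty$.

Xie and Yu produce regularized representatives from the Baum–Douglas model of K-homology [BD]. They compare two of them using Keswani's theorem on controlled paths [K], and treat the remaining loop by Bott periodicity and [BD] again. They then prove (b) by estimates in a Connes–Moscovici algebra [CM] and Lott's convergence theorem. Their construction was extended to higher cyclic cocycles in [CWXY] and [J].

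Piazza, Schick and Zenobi [PSZ] obtain the eta formula by mapping the Higson–Roe sequence to noncommutative de Rham homology. Deeley and Goffeng [DG] construct related pairings from a geometric model of that sequence.

**What is new.** The theorem is Xie and Yu's, and the proof is new. We write down a primitive $-\Phi$ of the one-form $\operatorname{tr}_{\langle h\rangle}(u^{-1}du)$ on almost unitaries of small propagation. The integral (1) can then be stopped at a finite time, with $\Phi$ in place of its tail, so no special representatives are needed.

The proof uses no K-homology, Bott periodicity, cyclic homology or pseudodifferential calculus. Smooth subalgebras appear only in §6, because (1) is stated in terms of them. The analytic inputs are the basic properties of the $\Gamma$-trace [A], elliptic regularity, and finite propagation speed [HR, §10.3].

**Credit for the ingredients.** The one-form is that of de la Harpe and Skandalis [HS]. Applying the delocalized trace to operators that are singular on the diagonal is in the spirit of [PSZ]. Squeezing by alternating sums is a classical idea of controlled algebra [Ba, PY], and Bunke [Bu] uses a homotopy-theoretic form of squeezing to prove an $L^2$-index theorem. The point of our formula (5) is quantitative: it squeezes at polynomial cost in trace norm, and the resulting gain is exponential.

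## 2. The determinant form

We work with bounded $\Gamma$-invariant operators on $H\otimes\mathbb C^I=L^2(X\times I,S)$, where $I$ is a finite set. Supports are closed subsets of $(X\times I)^2$, and propagation is measured in $X$. The support of a product of finite propagation operators lies in the composite of their supports. The letters $C,c$ denote positive constants.

Put $|g|=\inf_{x\in\mathcal F}d(x,gx)$ and $2\delta=\inf_{g\ne1}|g|>0$. By the Švarc–Milnor lemma and polynomial growth, there is an integer $\nu$ with
$$\sum_{g\in\langle h\rangle}|g|^{-\nu}<\infty.$$

Let $\mathcal L$ be the $\Gamma$-trace ideal, consisting of the operators with $\|T\|_1=\operatorname{Tr}(1_{\mathcal F}|T|1_{\mathcal F})<\infty$. It is complete for $\|\cdot\|+\|\cdot\|_1$, and $\|ATB\|_1\le\|A\|\|T\|_1\|B\|$. Write $T_g=1_{\mathcal F}TU_g1_{\mathcal F}$, where $U_g$ is translation by $g$. For $T\in\mathcal L$, the ordinary trace norm of $T_g$ is at most $\|T\|_1$.

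Partition $\mathcal F$ into finitely many Borel sets $\mathcal F_j$ of diameter less than $\delta$, and define
$$\operatorname{tr}_gT=\sum_j\operatorname{Tr}(1_{\mathcal F_j}T_g1_{\mathcal F_j}),\qquad \operatorname{tr}_{\langle h\rangle}T=\sum_{g\in\langle h\rangle}\operatorname{tr}_gT,$$
whenever the blocks are trace class and the last sum converges absolutely. On $\mathcal L$ we have $\operatorname{tr}_gT=\operatorname{Tr}T_g$, so this agrees with §1 and $|\operatorname{tr}_gT|\le\|T\|_1$.

For $g\ne1$ we have $d(\mathcal F_j,g\mathcal F_j)>|g|-\delta\ge|g|/2$. So, whether or not $T$ lies in $\mathcal L$,
$$\operatorname{tr}_gT=0\quad\text{if }\operatorname{prop}T\le|g|/2,\ \text{ and in particular if }\operatorname{prop}T\le\delta.\tag{2}$$
If $A$ and $T$ have finite propagation and $T\in\mathcal L$, then
$$\sum_{g\in\langle h\rangle}|\operatorname{tr}_gT|\le C(\operatorname{prop}T)^\nu\|T\|_1,\qquad \operatorname{tr}_{\langle h\rangle}[A,T]=0.\tag{3}$$
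The first assertion follows from (2). For the second, $\operatorname{tr}_{\langle h\rangle}(AT)$ is the finite sum $\sum_{gg'\in\langle h\rangle}\operatorname{Tr}(A_gT_{g'})$, and $gg'$ is conjugate to $g'g$.

For invertible $u$, write $q(u)=1-u^*u$. Then $q(u^*)=uq(u)u^{-1}$. By polar decomposition, $q(u^*)$ is also unitarily equivalent to $q(u)$.

Call a norm-smooth family $u$ of invertibles, over a compact interval or rectangle, *admissible* if it is of one of two types.

- **Type I:** $\operatorname{prop}u$ is bounded, and $u-1$ is smooth in $\mathcal L$.
- **Type II:** $\operatorname{prop}u\le\delta/4$, $\|q(u)\|\le\frac12$, and $q(u)$ is smooth in $\mathcal L$.

Taking $\lambda>0$ small for type I and $\lambda=1$ for type II, we have
$$u^{-1}du=\sum_{j\ge0}(1-\lambda u^*u)^j\,\lambda u^*du.\tag{4}$$
The $j$-th term has propagation $O(j+1)$. With one exception, the terms lie in $\mathcal L$ and decay geometrically there. The exception is the term $u^*du$ for type II, which has propagation at most $\delta/2$. By (2) and (3), the sum defining the one-form
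$$\omega=\operatorname{tr}_{\langle h\rangle}(u^{-1}du)$$
therefore converges absolutely and uniformly.

**Lemma 1.** *The integral of $\omega$ around the boundary of an admissible rectangle is zero.*

*Proof.* Put $\alpha=u^{-1}\partial_su$ and $\beta=u^{-1}\partial_tu$, so that $\partial_s\beta-\partial_t\alpha=-[\alpha,\beta]$. For $g\in\langle h\rangle$, the functional $\operatorname{tr}_g$ commutes with these derivatives: it is continuous on $\mathcal L$, and it kills the exceptional term and its derivatives. By Green's theorem, the boundary integral of $\operatorname{tr}_g(u^{-1}du)$ is $-\iint\operatorname{tr}_g[\alpha,\beta]$.

Expand $\alpha$ and $\beta$ by (4). The estimate in (3) lets us sum over $g$ term by term. A commutator with a factor in $\mathcal L$ contributes zero by (3). The commutator of two exceptional terms contributes zero by (2). ∎

## 3. Squeezing

Choose $p_1,\dots,p_n\in X$ such that every point of $X$ is within $\delta/4$ of some orbit $\Gamma p_i$. The functions $\xi_i(x)=d(x,\Gamma p_i)$ are bounded, invariant and $1$-Lipschitz. Put
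$$r=2^{-n-4}\delta,\qquad\varepsilon=6^{-n-1}.$$
Call an invertible operator $u$ *local* if
$$\operatorname{prop}u\le r,\qquad q(u)\in\mathcal L,\qquad\|q(u)\|\le3\varepsilon.$$
The last condition holds if $u$ is within $\varepsilon$ of a unitary. A *local path* is a type II path of local operators.

Fix a smooth function $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. For $0\le y\le N$, define an isometry $V(y):\mathbb C^N\to\mathbb C^{N+1}$ by
$$V(y)e_k=\sin\vartheta(y-k)\,e_k+\cos\vartheta(y-k)\,e_{k+1}\qquad(0\le k<N).$$
It fixes $e_k$ when $y\ge k+1$, and sends $e_{k-1}$ to $e_k$ when $y\le k-1$. Its derivative is bounded independently of $N$.

Let $\xi$ be one of the $\xi_i$, let $s\ge0$, and take $N>s\sup\xi$. Let $V$ be multiplication by $V(s\xi(x))$, and consider the $*$-homomorphisms
$$\phi(a)=a\otimes1_{N+1},\qquad\psi(a)=V(a\otimes1_N)V^*.$$
For $u=1+a$, define
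$$Q_s^\xi(u)=1+\big(\phi(a)-\psi(a)\big)\big(1+\psi(a^*)\big),\qquad R_s=Q_s^{\xi_n}\circ\dots\circ Q_s^{\xi_1}.\tag{5}$$

Increasing $N$ adds the same summand to $\phi(a)$ and $\psi(a)$. This adds only identity summands to $R_s(u)$, which do not affect $\omega$, and we ignore them. Since $V(0)$ is the shift, $R_0(u)=u$. Also, $R_s$ preserves direct sums and $R_s(1)=1$.

Here is the idea. For unitary $u$, the operator $Q_s^\xi(u)$ is $N+1$ copies of $u$ times $N$ copies of $u^{-1}$. These cancel except near the index $k\approx s\xi(x)$, and each application of the operator changes $k$ by a bounded amount. So the number of applications needed to change $\xi$ appreciably is proportional to $s$.

**Lemma 2.** *Let $u_t$, $t\in[0,1]$, be a local path. Then $R=R_s(u_t)$ is of type II on every rectangle $[0,s_0]\times[0,1]$, and*
$$|\omega(\partial_sR)|+|\omega(\partial_tR)|\le Ce^{-cs}\qquad(s\ge0,\ 0\le t\le1).$$

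*Proof.* **Step 1: norms.** For one step $Q=Q_s^\xi(u)$, put $U=1+\phi(a)$ and $W=1+\psi(a)$. Then $q(U)=\phi(q(u))$ and $q(W)=\psi(q(u))$, and likewise for the adjoints. From $Q=UW^*+q(W^*)$ we get
$$\begin{aligned}
q(Q)&=q(W^*)+Wq(U)W^*-WU^*q(W^*)-q(W^*)Q,\\
q(Q^*)&=q(U^*)+Uq(W)U^*-UW^*q(W^*)-q(W^*)Q^*.
\end{aligned}$$
If $\|q(u)\|\le\frac12$, then $\|U\|^2,\|W\|^2\le\frac32$ and $\|Q\|\le2$. So both expressions have norm at most $6\|q(u)\|$ and trace norm at most $6(N+1)\|q(u)\|_1$. They are also smooth in $\mathcal L$.

Since $6^n\cdot3\varepsilon=\frac12$, all $n$ steps produce invertible operators. Each step at most doubles the propagation, so $R$ is of type II. Taking $N=O(1+s)$, we obtain
$$\|q(R)\|\le\tfrac12,\qquad\|q(R)\|_1\le C(1+s)^n,\qquad\|\partial_sR\|+\|\partial_tR\|\le C.\tag{6}$$
The last bound is the Leibniz rule applied to (5).

**Step 2: supports.** Again consider one step, with $\operatorname{prop}a\le\ell$. Suppose a section $f$ is supported where $s\xi>k+1+s\ell$. Then $V$ fixes both $f\otimes e_k$ and $af\otimes e_k$, so $\phi(a)-\psi(a)$ kills $f\otimes e_k$. The same conclusion holds if $f$ is supported where $s\xi<k-1-s\ell$, because $V$ then sends $f\otimes e_{k-1}$ to $f\otimes e_k$, and likewise for $af$.

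Apply this to $a^*$ as well. Both ends of any pair in the support of $\phi(a)-\psi(a)$ therefore satisfy $|k-s\xi(x)|\le1+s\ell$. The operators $\phi(a)$, $\psi(a)$ and $\psi(a^*)$ change $k$ by at most $1$ and $x$ by at most $\ell$. So $Q-1$ changes $k$ by at most $2$, and both ends of any pair in its support satisfy $|k-s\xi(x)|\le2+2s\ell$.

If we forget the new index $k$, the supports of $\phi(a)$ and $\psi(a)$ project into that of $a$. Hence later steps preserve the earlier conditions on the ends, and at most double the displacements.

It follows that $R-1$ is supported in the symmetric relation $E_s$ consisting of the pairs $((x,k),(x',k'))$ with $d(x,x')\le\delta/16$ and, for all $i$,
$$|k_i-k_i'|\le2^n,\qquad|k_i-s\xi_i(x)|\le2+\frac{s\delta}{16},\qquad|k_i'-s\xi_i(x')|\le2+\frac{s\delta}{16}.$$
Here $k=(k_1,\dots,k_n)$, and the original matrix index is suppressed. These conditions are jointly closed in $s$ and the pair, so $\partial_sR$ and $\partial_tR$ are also supported in $E_s$.

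**Step 3: short products have small propagation.** Suppose $4+2^nm\le s\delta/8$. Along an $E_s$-chain of at most $m$ steps, each $\xi_i$ varies by at most
$$\frac\delta8+\frac{4+2^nm}{s}\le\frac\delta4.$$
Choose $i$ with $\xi_i\le\delta/4$ at the start of the chain. The chain then stays in the union of the closed balls of radius $\delta/2$ about $\Gamma p_i$. These balls are at least $\delta$ apart and the steps have length at most $\delta/16$, so the chain stays in one ball. Thus a product of at most $m$ operators supported in $E_s$ has propagation at most $\delta$.

Let $R'$ be either partial derivative of $R$. The term $q(R)^jR^*R'$ of (4) is a linear combination of products of at most $2j+2$ operators supported in $E_s$. By (2), it contributes to $\omega$ only if $j\ge\max(1,cs-C)$. Now (3) and (6) give
$$|\omega(R')|\le C(1+s)^n\sum_{j\ge\max(1,\,cs-C)}j^\nu2^{-j},$$
which decays exponentially in $s$. ∎

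By Lemma 2 for a constant path, we can define, for local $u$,
$$\Phi(u)=\int_0^\infty\omega\big(\partial_sR_s(u)\big)\,ds.$$
This function is additive under direct sums, and $\Phi(1)=0$.

**Proposition 3.** *Along a local path from $u_0$ to $u_1$, we have $\int\omega=\Phi(u_0)-\Phi(u_1)$.*

*Proof.* Apply Lemma 1 to $R_s(u_t)$ on $[0,s_0]\times[0,1]$ and let $s_0\to\infty$. By Lemma 2, the contribution of the edge $s=s_0$ tends to zero. ∎

## 4. The determinant map

Let $u\in1+M_k(C^*_{L,0})$ be invertible, with $u(t)$ unitary for all large $t$. A *model* for $u$ is a continuous path $v$ on $[0,\infty)$, piecewise of type I, such that
$$v(0)=1,\qquad\sup_t\|u(t)^{-1}v(t)-1\|<\varepsilon,\qquad\operatorname{prop}v(t)\le r\ \text{ for large }t.$$

Models exist. Indeed, partition $\mathcal F$ into finitely many Borel sets of diameter at most $r/2$. Take finite-rank projections on $L^2(\mathcal F,S)\otimes\mathbb C^k$ that respect this partition and increase to $1$. Extend them equivariantly to projections $\Pi_m\in\mathcal L$. If $A$ is locally compact of finite propagation, then it has only finitely many nonzero coefficients $A_g$, all compact. So $A\Pi_m\to A$ in norm, and $\operatorname{prop}(A\Pi_m)\le\operatorname{prop}A+r/2$.

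Thus $u(t)$ is approximable by finite propagation elements of $1+\mathcal L$. For any fixed accuracy, their propagation can be taken at most $r$ once $t$ is large. Joining such approximations linearly over a fine partition of $[0,\infty)$ gives a model.

For large $t$, the operator $v(t)$ is local. Define
$$\tau_h(u)=\frac1{2\pi i}\left(\int_{v|_{[0,T]}}\omega+\Phi\big(v(T)\big)\right),\qquad T\text{ large}.\tag{7}$$

By Proposition 3, this does not depend on $T$. The straight-line homotopy between two models consists of models, so by Lemma 1 and Proposition 3 it does not depend on $v$. A model for $u$ is also a model for every nearby $u'$, so $\tau_h$ is locally constant. It is additive under direct sums and vanishes at $1$.

Restricting to unitaries, we obtain a homomorphism
$$\tau_h:K_1(C^*_{L,0})\to\mathbb C.$$
The homotopy $u|u|^{-\theta}$, $0\le\theta\le1$, shows that (7) computes $\tau_h[u]$ for every $u$ as above.

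It remains to evaluate $\Phi$ near exponentials.

**Lemma 4.** *For each $K\ge1$ there is a polynomial $f$ such that $f(x)=e^{2\pi ix+b(x)}$ on $[-K,K]$, with $b$ smooth, $b(0)=b(1)=0$ and $|b|\le\varepsilon/4$, and such that the following holds. If $P=P^*$, $\|P\|\le K$, $P^2-P\in\mathcal L$, and $\operatorname{prop}P$ is small enough in terms of $K$, then $f(P)$ is local and*
$$\Phi\big(f(P)\big)=-\operatorname{tr}_{\langle h\rangle}b(P).$$

*Proof.* Write
$$e^{2\pi i\theta x}=1+(e^{2\pi i\theta}-1)x+(x^2-x)G(\theta,x),$$
where $G$ is entire and $G(0,\cdot)=0$. Replace $G$ by a Taylor polynomial in $x$ of high degree. This gives polynomials $f_\theta$, $0\le\theta\le1$, with
$$f_\theta(x)=e^{2\pi i\theta x+b_\theta(x)},\qquad|b_\theta|\le\varepsilon/4\ \text{ on }[-K,K],\qquad b_0=0.$$
Put $f=f_1$ and $b=b_1$.

Both $b_\theta$ and $1-|f_\theta|^2$ vanish at $0$ and $1$, so they are smooth multiples of $x^2-x$. Their values at $P$ are therefore smooth in $\mathcal L$. If $\operatorname{prop}P$ is small enough, $f_\theta(P)$ is thus a local path from $1$ to $f(P)$.

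Its logarithmic derivative is $2\pi iP+\partial_\theta b_\theta(P)$, and the first term contributes nothing by (2). So the integral of $\omega$ along this path is $\operatorname{tr}_{\langle h\rangle}b(P)$. Now apply Proposition 3. ∎

## 5. Proof of (b)

Let $p=\dim M$. Elliptic regularity and the Sobolev embedding give $(1+D^2)^{-p}\in\mathcal L$. Hence
$$\|\zeta(D)\|_1\le C\sup_{\lambda\in\operatorname{spec}D}(1+\lambda^2)^p|\zeta(\lambda)|.\tag{8}$$
By finite propagation speed, $\operatorname{prop}\zeta(D)\le\ell$ if $\hat\zeta$ is supported in $[-\ell,\ell]$. In particular, $\operatorname{prop}\chi(tD)\le t$.

**Lemma 5.** *For each Schwartz function $\zeta$ there is a constant $C$ such that*
$$|\operatorname{tr}_g\zeta(tD)|\le C\min(t,t^{-1})\,|g|^{-\nu}\qquad(t>0,\ g\ne1).$$

*Proof.* Suppose $t^2\ge|g|$. Then $t\ge\sqrt{2\delta}$, and (8) with the spectral gap gives the bound $C_mt^{-m}$ for every $m$. This suffices.

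Suppose $t^2\le|g|$, and put $\ell=|g|/t\ge|g|^{1/2}$. Using a fixed cutoff function dilated by $\ell$, write $\zeta=\zeta_0+\zeta_1$, where $\hat\zeta_0$ is supported in $[-\ell/2,\ell/2]$ and each Schwartz seminorm of $\zeta_1$ is $O(\ell^{-m})$ for every $m$. By (2), $\operatorname{tr}_g\zeta_0(tD)=0$. By (8),
$$|\operatorname{tr}_g\zeta_1(tD)|\le C_m(1+t^{-2p})\,\ell^{-m}.$$
This is $O(t^{m-2p}|g|^{-m})$ for $t\le1$, and $O(|g|^{-m/2})$ for $1\le t\le|g|^{1/2}$. Take $m$ large. ∎

**The eta invariant.** Lemma 5 with $\zeta(y)=ye^{-y^2}$ shows that the sum and integral defining $\eta_{\langle h\rangle}(D)$ converge absolutely. By (8) and the spectral gap,
$$\frac2{\sqrt\pi}\int_t^\infty De^{-s^2D^2}ds=\operatorname{sgn}D-\operatorname{erf}(tD),$$
with convergence in $\mathcal L$.

The function $\zeta=\operatorname{erf}-\chi$ is Schwartz. For $t\le\delta$ and $g\ne1$, (2) gives $\operatorname{tr}_g\operatorname{erf}(tD)=\operatorname{tr}_g\zeta(tD)$, which tends to $0$ as $t\to0$ by Lemma 5. Applying $\operatorname{tr}_g$ to the last display, letting $t\to0$ and summing over $\langle h\rangle$, we get
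$$\eta_{\langle h\rangle}(D)=\operatorname{tr}_{\langle h\rangle}(\operatorname{sgn}D)=2\operatorname{tr}_{\langle h\rangle}P_0.\tag{9}$$

**The rho invariant.** Take $f$ and $b$ from Lemma 4 with $K=1$. Since $e^{2\pi iP_0}=1$,
$$f(P_t)=e^{\Lambda(t)},\qquad\Lambda(t)=2\pi i(P_t-P_0)+b(P_t).$$
By (8) and the spectral gap, $P_t^2-P_t$ and $\Lambda(t)$ are smooth in $\mathcal L$ for $t>0$, and $\|\Lambda(t)\|\to0$ as $t\to0$.

Let $v(t)=f(P_t)$ for $t\ge t_0$, and let $v$ be the straight segment from $1$ to $f(P_{t_0})$ on $[0,t_0]$. For small $t_0$, this is a model for $e^{2\pi iP_t}$.

All the $v(t)$ are functions of $D$, so they commute. Hence $v^{-1}\dot v$ is the derivative in $\mathcal L$ of the continuous logarithm of $v$ starting at $0$. That logarithm equals $\Lambda(t)$ for $t\ge t_0$. By (7) and Lemma 4, for large $T$,
$$\tau_h(\rho)=\frac1{2\pi i}\Big(\operatorname{tr}_{\langle h\rangle}\Lambda(T)-\operatorname{tr}_{\langle h\rangle}b(P_T)\Big)=\operatorname{tr}_{\langle h\rangle}(P_T-P_0).$$
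By (2), $\operatorname{tr}_{\langle h\rangle}P_T=0$. So (9) gives $\tau_h(\rho)=-\frac12\eta_{\langle h\rangle}(D)$. ∎

## 6. Proof of (a)

Formula (1) is stated relative to a smooth subalgebra $\mathscr B$. We prove it for any Fréchet algebra $\mathscr B$, continuously included in $C^*(X)^\Gamma\cap\mathcal L$, with these two properties:

- $\mathscr B$ is closed under holomorphic functional calculus, and $\operatorname{tr}_{\langle h\rangle}$ is a continuous trace on it.
- The finite propagation elements of $\mathscr B$ are norm dense in $C^*(X)^\Gamma$, and are stable under left multiplication by finite propagation operators.

The Connes–Moscovici algebras used in [XY] are of this kind. The first property is what gives the integrand in (1) its meaning. The second follows from their definition by iterated commutators and the Leibniz rule. Nothing in §§2–5 depends on the existence of such an algebra.

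A regularized representative is an invertible $w\in1+C^*_{L,0}$, piecewise smooth in $1+\mathscr B$, such that $w(t)=e^{2\pi iP(t)}$ for large $t$. Here $P(t)$ is a bounded, piecewise smooth family of self-adjoint operators with
$$P^2-P\in\mathscr B,\qquad\dot P\in\mathscr B,\qquad\operatorname{prop}P(t)\to0.$$
(In [XY], $P$ is written $(F+1)/2$, and the boundedness of the family is implicit.)

Take $f$ and $b$ from Lemma 4 with $K\ge\sup_t\|P(t)\|$, and let $T$ be large. Since $x^2-x$ divides $f-1$, we have $f(P(T))\in1+\mathscr B$. So we can choose a piecewise linear model $v$ for $w$ that lies in $1+\mathscr B$ on $[0,T]$ and has $v(T)=f(P(T))$.

On $[0,T]$, the straight-line homotopy from $w$ to $v$ consists of invertible elements of $1+\mathscr B$. The form $\omega$ is closed there, because $\operatorname{tr}_{\langle h\rangle}$ is a continuous trace. By Lemma 4, the edge $t=T$ of this homotopy contributes
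$$\operatorname{tr}_{\langle h\rangle}\log\big(w(T)^{-1}v(T)\big)=\operatorname{tr}_{\langle h\rangle}b(P(T))=-\Phi(v(T)).$$
Therefore
$$\int_0^T\operatorname{tr}_{\langle h\rangle}(w^{-1}\dot w)\,dt=\int_{v|_{[0,T]}}\omega+\Phi(v(T))=2\pi i\,\tau_h[w].$$
This holds for all large $T$, which proves (1). In particular, the right side of (1) converges and depends only on the class of $w$, and the homomorphism (7) is the determinant map of Xie and Yu. ∎
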